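\documentclass[10pt,twoside,a4paper,leqno]{article}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\1{{\mathds 1}}
\newcommand\cH{{\mathcal H}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand{\alp}{\boldsymbol{\alpha}}
\renewcommand\phi{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\title{\bf The Dirac-Fock ground state by the direct method.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S\'er\'e defined the ground state of the Dirac-Fock (DF) model by minimizing the energy over the density operators that live in the positive spectral subspace of their own mean-field Hamiltonian. Under a smallness assumption, he proved that it exists for positive ions and neutral molecules. We give a short proof of his theorem, under a slightly weaker assumption. We show that the constraint passes to weak limits and that the energy is weakly lower semicontinuous on the constraint set, which yields a minimizer directly. The self-consistent equation is derived afterwards, from one application of Banach's fixed point theorem in trace norm. The proof needs neither a retraction nor a concentration-compactness argument.
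\end{abstract}

\section{Introduction.}

In nonrelativistic quantum chemistry, the existence of Hartree-Fock (HF) ground states goes back to Lieb and Simon \cite{LS}. In Lieb's formulation by density operators \cite{Lieb}, it can be proved in three steps. A minimizer with at most $q$ electrons is found by weak lower semicontinuity. This minimizer is then shown to fill the lowest levels of its mean-field Hamiltonian. Finally, this Hamiltonian has infinitely many bound states as long as the molecule is positively charged, so no electron is missing when $q$ does not exceed the nuclear charge.\medskip

The Dirac-Fock (DF) model \cite{Sw} is the relativistic counterpart of HF. Its energy has no lower bound, and a minimization problem only appears after a nonlinear constraint has been imposed. Our purpose is to show that the three steps above can be carried out in spite of this constraint.\medskip

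We work in the setting of \cite{Sere}, with $\hbar=m=c=1$. The free Dirac operator is
$$D=-i\,\alp\cdot\nabla+\beta\,,\qquad
\beta=\begin{pmatrix} I_2&0\\0&-I_2\end{pmatrix},\qquad
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},$$
the $\sigma_j$ being the Pauli matrices. It acts in $\cH:=L^2(\R^3,\C^4)$ with domain $H^1:=H^1(\R^3,\C^4)$, and $|D|=\sqrt{1-\Delta}$. We put $\cF:=H^{1/2}(\R^3,\C^4)$ and $\|\psi\|_\cF:=\||D|^{1/2}\psi\|$. The symbol $\|\cdot\|$ stands for the norm of $\cH$ and for the operator norm, and $\|\cdot\|_1$ is the trace norm. The quadratic form of an operator $A$ is written $A[\psi]:=\langle\psi,A\psi\rangle$.\medskip

Let $X$ be the space of bounded self-adjoint operators $h$ on $\cH$ such that
$$\|h\|_X:=\big\||D|^{1/2}h|D|^{1/2}\big\|_1<\infty\,.$$
Any $h\in X$ is a sum $\sum_j\pm|u_j\rangle\langle u_j|$ with $\sum_j\|u_j\|_\cF^2<\infty$. If the form of $A$ is continuous on $\cF$, then $\tr(Ah)$ means $\sum_j\pm A[u_j]$, a number which does not depend on the decomposition. For real $q>0$, the states with at most $q$ electrons form the convex set
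$$\Gamma_{\leq q}:=\{\gamma\in X\,:\ 0\leq\gamma\leq 1\,,\ \tr\gamma\leq q\}\,.$$

The nuclei are described by a finite positive Radon measure $\mathfrak n$ on $\R^3$ of mass $Z$. They create the potential $V=-\alpha\,\mathfrak n*|\cdot|^{-1}$, where $\alpha>0$ is the fine structure constant. For $h\in X$, with kernel $h(x,y)$ and density $\rho_h(x)=\tr_{\C^4}h(x,x)$, let
$$W_h\psi(x):=\int_{\R^3}\frac{\rho_h(y)\psi(x)-h(x,y)\psi(y)}{|x-y|}\,dy\,.$$
The DF energy, before and after subtraction of the rest mass, is
$$\mathcal E_{DF}(\gamma):=\tr\big((D+V)\gamma\big)+\frac\alpha2\tr(W_\gamma\gamma)\,,\qquad
\cG(\gamma):=\mathcal E_{DF}(\gamma)-\tr\gamma\,.$$
The mean-field operator and its positive spectral projector are
$$D_\gamma:=D+V+\alpha W_\gamma\,,\qquad P_\gamma:=\1_{(0,\infty)}(D_\gamma)\,.$$
They are called $D_{V,\gamma}$ and $P^+_{V,\gamma}$ in \cite{Sere}. Note that $D_0=D+V$. Electrons are not allowed to occupy the negative levels of $D_\gamma$, so the set of \emph{admissible} states is
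$$\Gamma^+_{\leq q}:=\{\gamma\in\Gamma_{\leq q}\,:\ P_\gamma\gamma=\gamma\}\,.$$

Solutions of the DF equations were first constructed by Esteban and S\'er\'e \cite{ES1} and by Paturel \cite{P}, with min-max methods. Ground states were then defined and obtained near the nonrelativistic limit \cite{ES2}, and for closed shells and weak interaction by Huber and Siedentop \cite{HS}, who used a contraction argument. Barbaroux, Farkas, Helffer and Siedentop \cite{BFHS} solved the minimization problem in which $P_\gamma$ is replaced by a fixed projector. The following definition is due to S\'er\'e \cite{Sere}, whose existence theorem covers multi-electronic atoms at the physical value $\alpha\approx 1/137$.

\begin{definition}
Let $E_q:=\inf_{\Gamma^+_{\leq q}}\cG$. A Dirac-Fock ground state of particle number $q$ is a minimizer for $E_q$ whose trace equals $q$.
\end{definition}

We prove all the conclusions of \cite[Theorem 1.2]{Sere}, under a single smallness condition.

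\begin{thm}[Existence of a ground state]\label{main}
Let $Z,q>0$ and $\kappa:=\|VD^{-1}\|+2\alpha q$. Suppose that
\begin{equation}\label{condition}
\pi\alpha q<2(1-\kappa)\,.
\end{equation}
Then:\medskip

$\bullet$ The functional $\cG$ has a minimizer on $\Gamma^+_{\leq q}$, and $E_q<0$.\medskip

$\bullet$ Every minimizer $\gamma_*$ satisfies, for some $\mu\in(0,1]$,
\begin{equation}\label{EL}
\gamma_*=\1_{(0,\mu)}(D_{\gamma_*})+\delta\,,\qquad 0\leq\delta\leq\1_{\{\mu\}}(D_{\gamma_*})\,.
\end{equation}

$\bullet$ For $q<Z$, the level $\mu$ is less than $1$.\medskip

$\bullet$ For $q\leq Z$, every minimizer has trace $q$, hence is a ground state of particle number $q$, and $E_q<E_{q'}$ whenever $0<q'<q$.
\end{thm}

\begin{remark}
In \cite{Sere} it is assumed that $1-\kappa-\frac\pi4\alpha q>0$, that $\alpha Z<\frac{2}{\pi/2+2/\pi}$, and that
$$\pi\alpha q<2(1-\kappa)^{\frac12}\big(1-\alpha\max(q,Z)\big)^{\frac12}\Big(1-\kappa-\frac\pi4\alpha q\Big)^{\frac12}.$$
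The right-hand side is less than $2(1-\kappa)$, so these assumptions imply \eqref{condition}.
\end{remark}

\begin{remark}
By \eqref{hardy2} below, $\kappa\leq2\alpha(Z+q)$. For $\alpha=1/137$, condition \eqref{condition} therefore holds when $q=Z\leq24$, and when $q=2$ and $Z\leq64$. The corresponding bounds in \cite{Sere} are $22$ and $63$.
\end{remark}

The proof in \cite{Sere} iterates the map $\gamma\mapsto P_\gamma\gamma P_\gamma$ on a suitable invariant open set. The limit is a retraction onto the constraint, and its differential is shown to be uniformly continuous. This gives an approximate Euler-Lagrange equation for minimizing sequences which, combined with uniform eigenvalue estimates, yields their compactness when $q<Z$. The case $q\geq Z$ is reached by adding nuclear charge far away and analyzing a possible dichotomy. The retraction is also the basic tool of \cite{FLT,CMPS,Meng,MS}, and we know of no earlier proof that avoids it.\medskip

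We replace these steps by two observations. The first concerns the formula
\begin{equation}\label{G}
\cG(\gamma)=\tr\Big(\big(D_\gamma-1-\tfrac\alpha2W_\gamma\big)\gamma\Big)\,.
\end{equation}
Although $-W_\gamma$ has the wrong sign, the operator $D_\gamma-1-\frac\alpha2W_\gamma$ is nonnegative on the range of $P_\gamma$, up to an explicit compact operator (Proposition \ref{positivity}). Fatou's lemma then gives a minimizer, whatever the sign of $Z-q$. After this, one only needs admissible variations of a single state. They come from the second observation: when $g$ is \emph{kept fixed}, the map $\eta\mapsto P_\eta\,g\,P_\eta$ is a strict contraction for the \emph{trace norm} (Proposition \ref{variation}).\medskip

Section \ref{meanfield} contains the estimates on $D_\gamma$ and these two propositions. Theorem \ref{main} is deduced from them in Section \ref{existence}.\medskip

No result of \cite{Sere} is assumed, but several ingredients are borrowed. Lemmas \ref{hardy} and \ref{projector} are variants of estimates in \cite[Lemmas 2.6 and 2.7]{Sere}, and the resolvent computation behind the second one is that of \cite{GLS,HS}. Lemma \ref{spectrum} is of a known type. We prove it with dilated trial functions as in \cite{ES1,Sere}, and with the classical device of squaring the operator. In Proposition \ref{positivity}, one positive spectral subspace is projected onto another, as in the min-max principle of Griesemer, Lewis and Siedentop \cite{GLS}. Treating a nonnegative part by Fatou's lemma and a compact part by weak convergence is customary in HF theory (see {\it e.g.} \cite{Sol,BFHS}). Lastly, our contraction is a modification of S\'er\'e's map, and the analogue of \eqref{expansion} for his retraction is due to Meng \cite{Meng}.

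\section{The mean-field operator.}\label{meanfield}

From now on \eqref{condition} is assumed. Thus $\kappa<1$ and
$$k:=\frac{\pi\alpha q}{2(1-\kappa)}<1\,.$$
Besides elementary operator theory and Rellich's compactness theorem, we use three textbook results.\medskip

$\bullet$ The inequalities of Kato and Hardy \cite[Chapter V, \S5]{Kato}: for all $y\in\R^3$,
$$U_\psi(y):=\int\frac{|\psi(x)|^2}{|x-y|}\,dx\leq\frac\pi2\|\psi\|_\cF^2\,,\qquad
\int\frac{|\psi(x)|^2}{|x-y|^2}\,dx\leq4\|\nabla\psi\|^2\,.$$

$\bullet$ Weyl's theorem \cite[Theorem XIII.14]{RS}: two self-adjoint operators whose resolvents differ by a compact operator have the same essential spectrum.\medskip

$\bullet$ Strong resolvent convergence \cite[Theorems VIII.20 and VIII.25]{RS}: if $A_n$ and $A$ are self-adjoint with domain $H^1$ and $f:\R\to\R$ is bounded and continuous, then
\begin{equation}\label{src}
A_n\psi\to A\psi\ \hbox{ for all }\psi\in H^1\quad\Longrightarrow\quad f(A_n)\to f(A)\ \hbox{ strongly.}
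\end{equation}

\subsection{Basic estimates.}

\begin{lemma}\label{hardy}
For $h\in X$ and $\psi\in H^1$,
\begin{align}
\label{hardy1}&\|W_h\|\leq\frac\pi2\|h\|_X\,,&&\big\||D|^{-1/2}W_h|D|^{-1/2}\big\|\leq\frac\pi2\|h\|_1\,,\\
\label{hardy2}&\|W_h\psi\|\leq2\|h\|_1\|\nabla\psi\|\,,&&\|V\psi\|\leq2\alpha Z\|\nabla\psi\|\,,\\
\label{hardy3}&V[\psi]=-\alpha\int U_\psi\,d\mathfrak n\,,&&0\leq W_h[\psi]\leq\int U_\psi\,\rho_h\quad\hbox{if }h\geq0\,.
\end{align}
\end{lemma}

\begin{proof}
The statements on $V$ follow from Hardy's inequality and the definition of $U_\psi$, by integration against $\mathfrak n$. For $W_h$, we diagonalize $|D|^{1/2}h|D|^{1/2}$ in the first estimate and $h$ in the others. This reduces the proof to $h=|f\rangle\langle f|$ with $f\in\cF$. With $(f\wedge\psi)(x,y):=2^{-1/2}\big(f(x)\otimes\psi(y)-\psi(x)\otimes f(y)\big)$, we have
$$\langle\chi,W_h\psi\rangle=\big\langle f\wedge\chi\,,\,|x-y|^{-1}f\wedge\psi\big\rangle\,.$$
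Put $w(x):=\langle f(x),\psi(x)\rangle_{\C^4}$. For $s=0,1,2$ the kernel $|x-y|^{-s}$ is of positive type, so
$$\iint\frac{|f\wedge\psi|^2}{|x-y|^s}
=\iint\frac{|f(x)|^2|\psi(y)|^2-w(x)\overline{w(y)}}{|x-y|^s}
\leq\iint\frac{|f(x)|^2|\psi(y)|^2}{|x-y|^s}\,.$$
The case $s=1$ gives \eqref{hardy3}. It also gives \eqref{hardy1}, by Kato's inequality in $x$ or in $y$. The cases $s=0$ and $s=2$, with the Cauchy-Schwarz and Hardy inequalities, give $|\langle\chi,W_h\psi\rangle|\leq2\|f\|^2\|\chi\|\,\|\nabla\psi\|$.
\end{proof}

Let $\gamma\in\Gamma_{\leq q}$. By \eqref{hardy2}, $\|(D_\gamma-D)\psi\|\leq\kappa\|D\psi\|$. So $D_\gamma$ is self-adjoint on $H^1$ and $(1-\kappa)\|D\psi\|\leq\|D_\gamma\psi\|\leq(1+\kappa)\|D\psi\|$. The operator monotonicity of the square root, followed by \eqref{hardy1} and \eqref{hardy3}, gives
\begin{equation}\label{comparison}
(1-\kappa)|D|\leq|D_\gamma|\leq(1+\kappa)|D|\,,\qquad 0\leq\alpha W_\gamma\leq k\,|D_\gamma|\,.
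\end{equation}
In particular $|D_\gamma|\geq1-\kappa$, and $\|P_\gamma\psi\|_\cF^2\leq\frac{1+\kappa}{1-\kappa}\|\psi\|_\cF^2$. Since $\tr(W_h\gamma)=\tr(W_\gamma h)$, we also have, for $h\in X$,
\begin{equation}\label{taylor}
\big|\cG(\gamma+h)-\cG(\gamma)-\tr\big((D_\gamma-1)h\big)\big|=\frac\alpha2\,|\tr(W_hh)|\leq\frac{\pi\alpha}4\|h\|_X^2\,.
\end{equation}

Next we compare the projectors of two states. It is essential that the first estimate involves only the trace norm.

\begin{lemma}\label{projector}
For $\gamma,\eta\in\Gamma_{\leq q}$, the operator $P_\eta-P_\gamma$ maps $\cH$ into $\cF$, and
\begin{align}
\label{P1}\|P_\eta-P_\gamma\|&\leq\frac k{2q}\,\|\eta-\gamma\|_1\,,\\
\label{P2}\big\||D|^{1/2}(P_\eta-P_\gamma)\big\|^2&\leq\frac{\pi\alpha^2}{4(1-\kappa)^2}\,\|\eta-\gamma\|_1\|\eta-\gamma\|_X\,.
\end{align}
\end{lemma}

\begin{proof}
Let $h=\eta-\gamma$. From $\int_{-R}^R(x+iz)^{-1}dz=2\arctan(R/x)$ and the resolvent identity we get, in the weak sense,
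$$P_\eta-P_\gamma=-\frac\alpha{2\pi}\int_\R(D_\eta+iz)^{-1}W_h(D_\gamma+iz)^{-1}dz\,.$$
Any invertible self-adjoint operator $A$ satisfies $\int_\R\||A|^{1/2}(A\pm iz)^{-1}u\|^2dz=\pi\|u\|^2$. So, for $s\in\{0,\frac12\}$, $u\in\cF$ and $v\in\cH$, the Cauchy-Schwarz inequality gives
$$\big|\big\langle|D_\eta|^su,(P_\eta-P_\gamma)v\big\rangle\big|\leq\frac\alpha2\|M_s\|\,\|u\|\,\|v\|\,,\qquad
M_s:=|D_\eta|^{s-1/2}W_h|D_\gamma|^{-1/2}\,.$$
That is, $\||D_\eta|^s(P_\eta-P_\gamma)\|\leq\frac\alpha2\|M_s\|$. By Lemma \ref{hardy} and \eqref{comparison},
$$\|M_0\|\leq\frac{\pi\|h\|_1}{2(1-\kappa)}\,,\qquad
\|M_{1/2}\|^2\leq\frac{\|W_h|D|^{-1}\|\,\|W_h\|}{1-\kappa}\leq\frac{\pi\|h\|_1\|h\|_X}{1-\kappa}\,.$$
The first bound is \eqref{P1}. The second gives \eqref{P2}, because $|D|\leq(1-\kappa)^{-1}|D_\eta|$.
\end{proof}

The spectral information we need is qualitative, with no uniformity in $\gamma$.

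\begin{lemma}\label{spectrum}
Let $\gamma\in\Gamma_{\leq q}$.\medskip

$\bullet$ The operator $D_\gamma$ has no essential spectrum in $(-1,1)$.\medskip

$\bullet$ If $\tr\gamma<Z$, then $\1_{(0,1)}(D_\gamma)$ has infinite rank.
\end{lemma}

\begin{proof}
If $\psi_n\rightharpoonup0$ in $H^1$, the functions $U_{\psi_n}$ are uniformly bounded, and they tend to $0$ pointwise by Hardy's inequality and Rellich's theorem. By \eqref{hardy3} and dominated convergence, $V[\psi_n]$ and $W_\gamma[\psi_n]$ tend to $0$. The nonnegative operators $-D^{-1}VD^{-1}$ and $D^{-1}W_\gamma D^{-1}$ are thus compact, and so is
$$D^{-1}-D_\gamma^{-1}=\big(D^{-1}(V+\alpha W_\gamma)D^{-1}\big)\,DD_\gamma^{-1}\,.$$
Weyl's theorem gives the first statement.\medskip

Let $Y$ be any finite-dimensional subspace of $\{\psi\in C_c^\infty(\R^3,\C^4):\beta\psi=\psi\}$. For $\psi\in Y$ and $t>0$, put $\psi_t(x):=t^{3/2}\psi(tx)$. The spinor $(D-1)\psi_t=-i\alp\cdot\nabla\psi_t$ has only lower components, so it is orthogonal to $\psi_t$. Using \eqref{hardy2} and \eqref{hardy3} we obtain, with $C=(1+2\alpha Z+2\alpha q)^2$,
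\begin{align*}
\big\|(D_\gamma-\tfrac12)\psi_t\big\|^2-\tfrac14\|\psi_t\|^2
&=\|(D_\gamma-1)\psi_t\|^2+(V+\alpha W_\gamma)[\psi_t]\\
&\leq Ct^2\|\nabla\psi\|^2+\alpha t\int U_\psi(ty)\,\big(\rho_\gamma(y)dy-d\mathfrak n(y)\big)\,.
\end{align*}
The last line, divided by $t$, is a quadratic form on $Y$. By dominated convergence it tends, as $t\to0$, to the negative definite form $-\alpha(Z-\tr\gamma)U_\psi(0)$. So it is negative definite for some $t>0$. Since $(x-\frac12)^2\geq\frac14$ outside $(0,1)$, the projector $\1_{(0,1)}(D_\gamma)$ is then injective on $\{\psi_t:\psi\in Y\}$. Its rank is at least $\dim Y$, which is arbitrary.
\end{proof}

\subsection{The positive spectral subspace.}

Let $\gamma\in\Gamma_{\leq q}$. By \eqref{P1}, $\|P_\gamma-P_0\|<\frac12$, so the self-adjoint operator $S_\gamma:=1+P_\gamma-P_0$ is invertible, with $\|S_\gamma^{-1}\|\leq2$. We define
\begin{equation}\label{defK}
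K:=(1-D_0)\,\1_{(0,1)}(D_0)\,,\qquad K_\gamma:=S_\gamma^{-1}KS_\gamma^{-1}\,.
\end{equation}
These operators are compact, by the first part of Lemma \ref{spectrum}. The following inequality is the source of lower semicontinuity.

\begin{prop}\label{positivity}
If $\gamma\in\Gamma_{\leq q}$, $\psi\in\cF$ and $P_\gamma\psi=\psi$, then
$$\big(D_\gamma-1-\tfrac\alpha2W_\gamma+K_\gamma\big)[\psi]\geq0\,.$$
\end{prop}

\begin{proof}
Let $\phi:=S_\gamma^{-1}\psi$. The vector $v:=(1-P_0)\phi=\psi-P_\gamma\phi$ satisfies $(P_\gamma-P_0)v=v$, so it vanishes. Thus $P_0\phi=\phi$ and $P_\gamma\phi=\psi$. Put $\chi:=\phi-\psi=(P_0-P_\gamma)\phi$. Then $P_\gamma\chi=0$, and $\chi\in\cF$ by Lemma \ref{projector}. From \eqref{comparison},
$$(D_\gamma-1)[\chi]\leq-|D_\gamma|[\chi]\leq-\alpha W_\gamma[\chi]\,.$$
As $D_0-1+K$ is nonnegative on the range of $P_0$, we find
\begin{align*}
-K_\gamma[\psi]=-K[\phi]\leq(D_0-1)[\phi]
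&=(D_\gamma-1)[\psi]+(D_\gamma-1)[\chi]-\alpha W_\gamma[\phi]\\
&\leq(D_\gamma-1)[\psi]-\alpha\big(W_\gamma[\chi]+W_\gamma[\phi]\big)\,.
\end{align*}
Finally $W_\gamma\geq0$, so $W_\gamma[\chi]+W_\gamma[\phi]\geq\frac12W_\gamma[\phi-\chi]=\frac12W_\gamma[\psi]$.
\end{proof}

The second proposition says that, to first order, the energy can be varied as if the projector in the constraint were fixed.

\begin{prop}\label{variation}
Let $\gamma\in\Gamma^+_{\leq q}$, and let $g\in\Gamma_{\leq q}$ satisfy $P_\gamma g=g$. There are states $\eta_t\in\Gamma^+_{\leq q}$, $0<t\leq1$, such that, as $t\to0$,
\begin{equation}\label{expansion}
\cG(\eta_t)=\cG(\gamma)+t\,\tr\big((D_\gamma-1)(g-\gamma)\big)+O(t^2)\,.
\end{equation}
\end{prop}

\begin{proof}
Put $g_t:=(1-t)\gamma+tg$ and $R:=\frac{1+\kappa}{1-\kappa}\max(\|\gamma\|_X,\|g\|_X)$. The set
$$B:=\{\eta\in\Gamma_{\leq q}\,:\ \|\eta\|_X\leq R\}$$
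is complete for the trace norm, because $\|\eta\|_X=\sup_m\tr(\min(|D|,m)\,\eta)$ when $\eta\geq0$. By \eqref{comparison}, the map $\Phi_t(\eta):=P_\eta\,g_tP_\eta$ sends $B$ into itself. By \eqref{P1},
$$\|\Phi_t(\eta)-\Phi_t(\eta')\|_1\leq2\|g_t\|_1\|P_\eta-P_{\eta'}\|\leq k\,\|\eta-\eta'\|_1\,.$$
So $\Phi_t$ has a fixed point $\eta_t=P_{\eta_t}g_tP_{\eta_t}$ in $B$, and this state is admissible. Moreover $\Phi_t(\gamma)=g_t$, hence $\|\eta_t-\gamma\|_1\leq k\|\eta_t-\gamma\|_1+\|g_t-\gamma\|_1$ and
\begin{equation}\label{close}
\|\eta_t-\gamma\|_1\leq\frac{2qt}{1-k}\,.
\end{equation}

We now pass to the norm of $X$, writing $C$ for constants independent of $t$. Let $Q:=P_{\eta_t}-P_\gamma$ and $\varepsilon:=\||D|^{1/2}Q\|$. Since $\eta_t\in B$, \eqref{P2} shows that $\varepsilon\leq C$. The identity $\eta_t-g_t=Qg_t+g_tQ+Qg_tQ$ then gives
$$\|\eta_t-g_t\|_X\leq2R\varepsilon+q\varepsilon^2\leq C\varepsilon\,,$$
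so $\|\eta_t-\gamma\|_X\leq C(\varepsilon+t)$. Inserting this and \eqref{close} in \eqref{P2}, we get $\varepsilon^2\leq Ct(\varepsilon+t)$. Therefore $\varepsilon=O(t)$ and $\|\eta_t-g_t\|_X=O(t)$.\medskip

The projector $P_{\eta_t}$ commutes with $D_{\eta_t}$, and $(1-P_{\eta_t})g_t=-Qg_t$. So
$$\tr\big((D_{\eta_t}-1)(g_t-\eta_t)\big)
=\tr\big((D_{\eta_t}-1)(1-P_{\eta_t})g_t(1-P_{\eta_t})\big)
=\tr\big((D_{\eta_t}-1)Qg_tQ\big)\,,$$
and this is at most $(2+\kappa)q\varepsilon^2$ in absolute value. Applying \eqref{taylor} at $\eta_t$ we obtain $\cG(g_t)-\cG(\eta_t)=O(t^2)$. Applying it at $\gamma$ with $h=t(g-\gamma)$, we obtain \eqref{expansion}.
\end{proof}

\section{Existence of a ground state.}\label{existence}

We first check that admissibility survives weak limits.

\begin{lemma}\label{weak}
Let $(\gamma_n)$ be a sequence in $\Gamma^+_{\leq q}$, bounded in $X$. There is $\gamma\in\Gamma^+_{\leq q}$ such that, along a subsequence, $\tr(L\gamma_n)\to\tr(L\gamma)$ for every compact operator $L$, while $W_{\gamma_n}\to W_\gamma$ and $P_{\gamma_n}\to P_\gamma$ strongly.
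\end{lemma}

\begin{proof}
The trace class is the dual of the separable space of compact operators, so a subsequence of $T_n:=|D|^{1/2}\gamma_n|D|^{1/2}$ has a weak-$^*$ limit $T=|D|^{1/2}\gamma|D|^{1/2}$, with $\gamma\in X$. This gives the first convergence. In particular $\gamma_n\to\gamma$ in the weak operator topology, so $0\leq\gamma\leq1$, and $\tr\gamma\leq q$ by Fatou's lemma.\medskip

Put $h_n:=\gamma_n-\gamma$. Take $\psi\in C_c^\infty(\R^3,\C^4)$ and $R>0$, and let $\zeta\in C_c^\infty(\R^3,[0,1])$ be equal to $1$ within distance $R$ of the support of $\psi$. The operator $J:=\zeta|D|^{-1/2}$ is compact. Approximating it in norm by operators of finite rank, we see that $\zeta h_n\zeta=J(T_n-T)J^*$ tends to $0$ in trace norm. In the integral defining $W_{h_n-\zeta h_n\zeta}\,\psi$, only the region $|x-y|\geq R$ contributes. Hence, by \eqref{hardy2},
$$\|W_{h_n}\psi\|\leq2\|\zeta h_n\zeta\|_1\|\nabla\psi\|
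+\frac{\|\rho_{h_n}\|_{L^1}+\|h_n(\cdot,\cdot)\|_{L^2}}R\,\|\psi\|
\leq o(1)+\frac{4q}R\|\psi\|\,.$$
As $R$ is arbitrary, $W_{h_n}\psi\to0$. The norms $\|W_{h_n}\|$ are bounded by \eqref{hardy1}, so $W_{\gamma_n}\to W_\gamma$ strongly.\medskip

The operators $D_{\gamma_n}$ and $D_\gamma$ have no spectrum in $(\kappa-1,1-\kappa)$, and outside this interval $\1_{(0,\infty)}$ coincides with a bounded continuous function. So $P_{\gamma_n}\to P_\gamma$ strongly, by \eqref{src}. We may now let $n\to\infty$ in $\langle P_{\gamma_n}u,\gamma_nv\rangle=\langle u,\gamma_nv\rangle$, which gives $P_\gamma\gamma=\gamma$.
\end{proof}

\begin{prop}\label{attained}
The infimum $E_q$ is attained.
\end{prop}

\begin{proof}
The set $\Gamma^+_{\leq q}$ contains $0$. On this set, \eqref{G} and \eqref{comparison} give
$$\cG(\gamma)=\tr\big((|D_\gamma|-\tfrac\alpha2W_\gamma)\gamma\big)-\tr\gamma\geq\frac{1-\kappa}2\,\|\gamma\|_X-q\,.$$
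A minimizing sequence $(\gamma_n)$ is thus bounded in $X$, and we may assume that it converges to some $\gamma_*\in\Gamma^+_{\leq q}$ as in Lemma \ref{weak}. For $\gamma\in\Gamma^+_{\leq q}$, consider
$$A_\gamma:=|D_\gamma|+P_\gamma\big(K_\gamma-1-\tfrac\alpha2W_\gamma\big)P_\gamma\,.$$
Being a bounded perturbation of $|D_\gamma|$, this operator is self-adjoint with domain $H^1$ and form domain $\cF$. It is nonnegative by Proposition \ref{positivity}, and \eqref{G} becomes
\begin{equation}\label{split}
\cG(\gamma)=\tr(A_\gamma\gamma)-\tr(K_\gamma\gamma)\,.
\end{equation}

The self-adjoint operators $S_{\gamma_n}^{-1}-S_{\gamma_*}^{-1}=S_{\gamma_n}^{-1}(P_{\gamma_*}-P_{\gamma_n})S_{\gamma_*}^{-1}$ tend to $0$ strongly. Since $K$ is compact, \eqref{defK} shows that $K_{\gamma_n}\to K_{\gamma_*}$ in norm. Hence $\tr(K_{\gamma_n}\gamma_n)\to\tr(K_{\gamma_*}\gamma_*)$.\medskip

Writing $|D_\gamma|=(2P_\gamma-1)D_\gamma$, we also see that $A_{\gamma_n}\psi\to A_{\gamma_*}\psi$ for all $\psi\in H^1$. Let $f_m(x):=\min(|x|,m)^{1/2}$. By \eqref{src}, $f_m(A_{\gamma_n})\to f_m(A_{\gamma_*})$ strongly. If $(e_j)$ is an orthonormal basis of $\cH$, the inequality $A_{\gamma_n}\geq f_m(A_{\gamma_n})^2$ and Fatou's lemma give
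$$\liminf_{n\to\infty}\tr(A_{\gamma_n}\gamma_n)
\geq\liminf_{n\to\infty}\sum_j\gamma_n\big[f_m(A_{\gamma_n})e_j\big]
\geq\tr\big(f_m(A_{\gamma_*})^2\gamma_*\big)\,.$$
As $m\to\infty$, the right-hand side increases to $\tr(A_{\gamma_*}\gamma_*)$. Returning to \eqref{split}, we conclude that $\cG(\gamma_*)\leq\lim\cG(\gamma_n)=E_q$.
\end{proof}

From here on, the argument is the same as in HF theory.

\begin{proof}[Proof of Theorem \ref{main}]
Minimizers exist by Proposition \ref{attained}. Let $\gamma_*$ be any of them, and write $D_*:=D_{\gamma_*}$. Letting $t\to0$ in \eqref{expansion}, we find
\begin{equation}\label{linear}
\tr\big((D_*-1)(\gamma_*-g)\big)\leq0\quad\hbox{ for all }g\in\Gamma_{\leq q}\hbox{ such that }P_{\gamma_*}g=g\,.
\end{equation}
Define
$$\mu:=\sup\big\{\lambda\in(0,1]\,:\ \rank\1_{(0,\lambda)}(D_*)\leq q\big\}\,,\qquad
p:=\1_{(0,\mu)}(D_*)\,,\qquad p':=\1_{(\mu,\infty)}(D_*)\,.$$
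Then $1-\kappa\leq\mu\leq1$ and $\rank p\leq q$. If $\mu=1$, we take $g=p$. If $\mu<1$, the first part of Lemma \ref{spectrum} shows that the rank of $\1_{(0,\mu]}(D_*)$ is finite and larger than $q$. In that case we take $g=p+c\,\1_{\{\mu\}}(D_*)$, with $c\in[0,1)$ such that $\tr g=q$. In both cases \eqref{linear} applies, and since $P_{\gamma_*}\gamma_*=\gamma_*$ it reads
$$\tr\big(|D_*-\mu|\,p(1-\gamma_*)p\big)+\tr\big(|D_*-\mu|\,p'\gamma_*p'\big)+(1-\mu)(q-\tr\gamma_*)\leq0\,.$$
The three terms are nonnegative, so each of them is zero. The form of $|D_*-\mu|$ is positive definite on the ranges of $p$ and $p'$, and $0\leq\gamma_*\leq1$. It follows that $\gamma_*p=p$ and $\gamma_*p'=0$. Together with $\gamma_*(1-P_{\gamma_*})=0$, this is \eqref{EL}. The third term gives
\begin{equation}\label{slack}
(1-\mu)(q-\tr\gamma_*)=0\,.
\end{equation}

Suppose that $\tr\gamma_*<Z$, as is always the case when $q<Z$. Then $\1_{(0,1)}(D_*)$ has infinite rank by Lemma \ref{spectrum}. So $\mu<1$, and $\tr\gamma_*=q$ by \eqref{slack}. This proves the third statement of the theorem. It also shows that every minimizer satisfies
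$$\tr\gamma_*\geq\min(q,Z)\,.$$
In particular the admissible state $0$ is not a minimizer, so $E_q<\cG(0)=0$.\medskip

Finally, let $0<q'<q\leq Z$. We have just seen that all the minimizers for $E_q$ have trace $q$. Condition \eqref{condition} still holds when $q$ is replaced by $q'$, so $E_{q'}$ is attained at some $\gamma'\in\Gamma^+_{\leq q'}\subset\Gamma^+_{\leq q}$. As $\tr\gamma'<q$, this state is not a minimizer for $E_q$. Hence $E_q<\cG(\gamma')=E_{q'}$.
\end{proof}

\end{document}
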